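\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Scale-invariant perturbations from Misner branes in six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether extra dimensions closed up by boosts can produce a scale-invariant spectrum without inflation, as was proposed for the five-dimensional Misner brane. Massless vacuum fluctuations in that model have spectral index at least two. Among Misner spaces of arbitrary dimension, we find that only in six dimensions does a form field acquire a frozen scale-invariant spectrum while gravitons remain blue. The background is an exact, locally flat solution with positive-tension branes, and its Einstein-frame metric is that of a flat radiation-dominated universe. The axion of a two-form with coupling $g_B$ has the long-wavelength spectrum $g_B^2A/4\pi^2$, where $A$ is fixed by the total brane tension and the Euler characteristic of the extra dimensions. No scalar potential or relation between couplings is needed. We prove, with an explicit error bound, that this value persists for inhomogeneous flat identifications of any size and for every homogeneous solution with radiation. An exact solution with a dilaton gives a red tilt. The conversion into density perturbations is of curvaton type, and requires an exit from the Misner phase which we assume and do not derive.
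\end{abstract}

\maketitle

\section{Introduction}

Misner space [1], which is flat spacetime with points identified under a boost, has long been a testing ground for ideas about singularities and causality. Its closed direction can also be read as an extra dimension bounded by branes in uniform relative motion. Gonz\'alez-D\'{\i}az [2] proposed that a five-dimensional universe with this symmetry is radiation dominated, does not inflate, and nevertheless has a scale-invariant spectrum of small amplitude. Boost identifications later became the standard description of a brane collision [3]. Quantum fields on such a background were studied by Tolley and Turok [4], who also related them to fields in de Sitter space.

The spectrum was the main result of Ref.~[2]. It was obtained there from a Fourier transform of a homogeneous correction to the metric, with no mode equation, and its amplitude was a free parameter. We shall see that the mode equations on that background give blue spectra. Whether Misner symmetry can account for scale invariance therefore has to be decided anew.

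Several other routes to scale invariance without inflation are now known. In the pre-big-bang scenario an axion has a flat spectrum for special values of an integration constant of the background [5]. A dust-dominated contraction gives a flat spectrum, but the mode grows until the bounce and gravitons are amplified with it [6]. Two-field scaling solutions give a flat spectrum when their couplings satisfy one relation [7]. This is also true of the kinetically coupled ekpyrotic models [8], including the recent braneworld version [9], which need a steep negative potential. In conformal scenarios the index is protected by a symmetry, at the price of a negative quartic potential or a violation of the null energy condition [10]. Finally, dimension-zero scalars have been invoked for a radiation-dominated universe [11], but their fourth-order action contains a ghost [12].

In this paper we show that the proposal of Ref.~[2] can be realized with one more dimension, and that it then needs none of these ingredients. The theory is six-dimensional Einstein gravity with a free two-form $B$ and three-branes of positive tension $T_i$. Our main result is that the axion $\theta=\int_\Sigma B$, where $\Sigma$ is the compact internal surface, has on large scales the spectrum
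\begin{equation}
{\cal P}_0=\frac{g_B^2A}{4\pi^2},\qquad
A=\sum_i\frac{T_i}{M^4}-2\pi\chi(\Sigma).
\tag{1.1}
\end{equation}
Here $g_B$ is the dimensionless coupling of $B$, $M$ is the six-dimensional Planck mass and $\chi$ is the Euler characteristic. The index is fixed by the dimension of spacetime. In the two families of solutions treated below, the amplitude is independent of all integration constants and of the time at which the phase ends. As far as we know, no earlier noninflationary mechanism combines these properties with a background that solves the Einstein equations exactly and has only positive-energy sources.

The backgrounds themselves are known: hyperbolic quotients have been studied as string cosmologies [13], and conical branes are standard [14]. The de Sitter symmetry behind the result is the one exploited in Ref.~[10], and the four-dimensional reduction belongs to the class of Ref.~[7]. What we add is the observation that six-dimensional geometry enforces the relation which must there be imposed, the amplitude (1.1), and the proof that both survive large changes of the background.

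The paper is arranged as follows. Sec.~II selects the dimension and constructs the brane solutions. Sec.~III specifies the quantum state and computes the spectrum exactly. Sec.~IV proves the independence of the initial geometry. Sec.~V deals with the horizon puzzle, the tilt, density perturbations and CMB anisotropies, and Sec.~VI concludes.

\section{Misner-brane cosmology}

\subsection{Spacetimes with Misner symmetry}

Consider first the metric
\begin{equation}
ds^2=a^2(\eta)\left(-d\eta^2+d{\bf x}^2\right)+b^2(\eta)\,\gamma ,
\tag{2.1}
\end{equation}
where ${\bf x}\in{\bf R}^3$ and $\gamma$ is a metric on a closed $n$-manifold $\Sigma$. A massless $p$-form gauge field gives one four-dimensional scalar, or axion, for each harmonic $p$-form on $\Sigma$. The case $p=0$ is a minimally coupled scalar. The volume element contributes $a^4b^n$ to the action and the inverse metrics contribute $a^{-2}b^{-2p}$, so that
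\begin{equation}
S=\frac12\int d\eta\,d^3x\,z^2\left[(\partial_\eta\theta)^2-(\nabla\theta)^2\right],
\tag{2.2}
\end{equation}
with $z^2\propto a^2b^{n-2p}$. Four-dimensional gravitons have the same action with $p=0$.

If $z^2\propto\eta^{\ell}$, the normalized mode of positive frequency at large $k\eta$ is
\begin{equation}
\theta_k=\frac{\sqrt{\pi\eta}}{2z}\,H^{(2)}_\nu(k\eta),\qquad \nu=\frac{|\ell-1|}{2}.
\tag{2.3}
\end{equation}
For $k\eta\ll1$ the spectrum ${\cal P}=k^3|\theta_k|^2/2\pi^2$ scales as $k^{n_s-1}$, with
\begin{equation}
n_s=4-|\ell-1| ,
\tag{2.4}
\end{equation}
up to logarithms when $\ell=1$. The long-wavelength solutions are $1$ and $\eta^{1-\ell}$. Hence the amplitude tends to a constant as $\eta\to0$, and we call it frozen, exactly when $\ell<1$. A spectrum is both frozen and scale invariant if and only if $\ell=-2$.

The metric of Ref.~[2] is
\[
ds^2=-\frac{f'(u)g'(v)}{(f+g)^{2/3}}\,du\,dv+(f+g)^{2/3}d{\bf x}^2 ,
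\]
with $f=\ln u$ and $g=\ln v$. In terms of $Q=(f+g)/2$ and $W=(g-f)/2$ it reads
\begin{equation}
ds^2=\frac{-dQ^2+dW^2}{(2Q)^{2/3}}+(2Q)^{2/3}d{\bf x}^2 ,
\tag{2.5}
\end{equation}
and the boost identification is a translation of $W$. This is a compactified Kasner solution. (The additional factor $\dot u\dot v$ kept in Ref.~[2] equals one, because time and the fifth coordinate are independent variables.) It has $n=1$, $a\propto\eta$ and $b\propto1/\eta$, so $\ell=1+2p$. Scalars and gravitons therefore have index $4$, and the axion of a vector has index $2$. The radion behaves like the gravitons, and higher forms are dual to these fields. None of these spectra is close to scale invariant.

Misner space proper has a natural extension to any dimension,
\begin{equation}
ds^2=-dt^2+d{\bf x}^2+t^2\gamma ,
\tag{2.6}
\end{equation}
where $\Sigma$ is a circle for $n=1$ and a closed manifold of curvature $-1$ for $n\ge2$. This is the interior of a light cone in flat space, divided by a discrete group of Lorentz transformations, times ${\bf R}^3$. We call it a Misner cone. We always take $t>0$; the contracting branch is obtained by reversing the direction of time.

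Now $\eta=t$ and $\ell=n-2p$. A frozen scale-invariant axion requires $n=2p-2$, which excludes five dimensions and every other odd dimension. The tensor index, which vanishes for a flat spectrum, is $n_T=3-|n-1|$. It equals $2,0,-2,\dots$ for $n=2,4,6,\dots$. It follows that {\it a Misner cone has a frozen scale-invariant axion and blue gravitons if and only if $n=p=2$.} In that case the required harmonic form always exists on an oriented surface, since it is the area form.

\subsection{Branes in six dimensions}

We are thus led to the action
\begin{align}
S={}&\frac{M^4}{2}\int d^6x\sqrt{-g}\,R-\frac{1}{2g_B^2}\int dB\wedge *dB\nonumber\\
&-\sum_iT_i\int d^4x\sqrt{-g_i},
\tag{2.7}
\end{align}
where $g_i$ is the metric induced on the $i$th brane. We normalize $B$ so that $\theta=\int_\Sigma B$ has period $2\pi$.

A brane of tension $T_i$ produces a conical deficit $\delta_i=T_i/M^4$ and no other curvature [14]. We take $0<\delta_i<2\pi$. The metric (2.6) with $dB=0$ is then an exact solution if $\gamma$ has curvature $-1$ away from the branes and these deficits at them. By the Gauss--Bonnet theorem the area of $\gamma$ is
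\begin{equation}
A=\sum_i\delta_i-2\pi\chi(\Sigma).
\tag{2.8}
\end{equation}
Conversely, if the right-hand side is positive, such a metric exists in every conformal class and for any positions of the branes [15]. The tensions therefore obey only an inequality. The simplest example is a torus with one brane, for which $A=T/M^4$. A sphere needs at least three branes, and a surface of genus two or more needs none. The branes move inertially, and their separations are proportional to $t$.

To obtain the four-dimensional description we write
\[
ds^2=e^{-\varphi}ds_E^2+L^2e^{\varphi}\gamma,\qquad B=\theta\,\epsilon_\gamma/A ,
\]
where $L$ is an arbitrary length, $\epsilon_\gamma$ is the area form, and the fields do not depend on the position in $\Sigma$. The brane actions cancel the delta functions in the curvature. With $M_p^2=M^4AL^2$ the Lagrangian in the Einstein frame is
\begin{equation}
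M_p^2\left[\frac{R_E}{2}-\frac{(\partial\varphi)^2}{2}-\frac{e^{-2\varphi}}{L^2}\right]
-\frac{e^{-2\varphi}(\partial\theta)^2}{2g_B^2AL^2}.
\tag{2.9}
\end{equation}
On the cone $e^{\varphi/2}=t/L$, and
\begin{equation}
ds_E^2=\frac{t^2}{L^2}\left(-dt^2+d{\bf x}^2\right).
\tag{2.10}
\end{equation}
This is exactly the flat Friedmann metric of a radiation-dominated universe. The statement refers to the Einstein frame; in the six-dimensional frame the branes are flat and it is Newton's constant that changes. The equation of state $w=1/3$ is supplied here by the radion. Actual radiation is added in Sec.~IV\,C.

\section{The quantum state of the Misner-brane universe}

The background has $dB=0$ and the stress tensor is quadratic in $dB$. At linear order, fluctuations of $\theta$ are therefore gauge invariant and do not mix with the metric. From Eq.~(2.9) their action is Eq.~(2.2) with
\begin{equation}
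z^2=\frac{1}{g_B^2At^2}.
\tag{3.1}
\end{equation}
The positive-frequency mode is, up to a phase,
\begin{equation}
\theta_k=g_B\sqrt{\frac{A}{2k^3}}\,(1+ikt)\,e^{-ikt},
\tag{3.2}
\end{equation}
and its spectrum is exactly
\begin{equation}
{\cal P}_\theta(k,t)={\cal P}_0\left(1+k^2t^2\right),
\tag{3.3}
\end{equation}
with ${\cal P}_0$ given by Eq.~(1.1).

The reason for this result is simple. The two-form action is Weyl invariant in six dimensions, and the cone is conformal to
\begin{equation}
\frac{-dt^2+d{\bf x}^2}{t^2}+\gamma ,
\tag{3.4}
\end{equation}
the product of unit de Sitter space and a static surface. The axion thus fluctuates as it would during inflation, although the physical spacetime is locally flat. It is a scalar of dimension zero with an ordinary second-order action and positive energy.

On the contracting branch the state (3.2) is the incoming vacuum, since each mode begins deep inside the Hubble radius. On the expanding branch a state has to be postulated, and there is only one choice that introduces no length scale. The dilatation $(t,{\bf x})\to(\lambda t,\lambda{\bf x})$ rescales the metric (2.6) by a constant, so it is a symmetry of the two-form action. In a homogeneous state with this symmetry, the occupation number of the mode (3.2) is independent of $|{\bf k}|$. If the number density of quanta is finite, the occupation number must vanish. The state is then again the vacuum of Eq.~(3.2).

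Gravitons have $z\propto t$, and their modes are proportional to $e^{-ikt}/t$. With the usual normalization their spectrum is
\begin{equation}
{\cal P}_h=\frac{2k^2}{\pi^2M^4At^2}
=\frac{8(kt)^2}{(g_BM^2At^2)^2}\,{\cal P}_0 .
\tag{3.5}
\end{equation}
The comoving curvature perturbation carried by the radion obeys the same equation, and its spectrum is ${\cal P}_h/32$. Since $At^2$ is the physical area of $\Sigma$, both are suppressed by $(kt)^2$ as long as that area exceeds $1/(g_BM^2)$.

\section{Independence of the initial geometry}

The cone is a special solution, and Eq.~(3.3) would be of limited interest if it held only there. In the pre-big-bang scenario, for instance, changing the initial data changes the index. We now show that here it changes neither the index nor the amplitude.

\subsection{A bound on the spectrum}

Any metric that is homogeneous and isotropic along ${\bf R}^3$ is conformal to the product of ${\bf R}^3$ and a three-dimensional spacetime. By Weyl invariance the two-form sees only this product. We suppose that for $t\ge t_0>0$ it can be written in Gaussian form,
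\begin{equation}
d\hat s^2=-dt^2+h_t+d{\bf x}^2 ,
\tag{4.1}
\end{equation}
where $h_t$ is a metric on $\Sigma$, possibly with cone points, that is continuously differentiable in $t$. No symmetry of $h_t$ is assumed. Let $K=\frac12\partial_th_t$ and $j={\rm tr}\,K-2/t$. Our hypotheses are
\begin{equation}
K\ge0,\qquad |j|\le\mu(t),\qquad I\equiv\int_{t_0}^\infty\mu\,dt<\infty ,
\tag{4.2}
\end{equation}
with $\mu$ continuous. The constant $I$ need not be small. The measure $dm=\sqrt h\,d^2y/t^2$ on $\Sigma$ obeys $\partial_t\,dm=j\,dm$. Its total mass $m(t)$ therefore has a finite positive limit, which in this subsection we take as the definition of $A$.

The vacuum is defined by taking the ground state of the Hamiltonian at a time $t_1$ and letting $t_1\to\infty$. Let ${\cal P}_\theta(k)$ be the resulting spectrum at time $t_0$, or any limit point if there is more than one. We shall prove that {\it for $kt_0\le1$}
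\begin{multline}
\left|\sqrt{{\cal P}_\theta(k)/{\cal P}_0}-\sqrt{1+k^2t_0^2}\right|\\
\le e^{2I}\int_{t_0}^\infty\mu(t)\min\left(3,\frac{k^2t^2}{3}\right)dt .
\tag{4.3}
\end{multline}
By dominated convergence the right-hand side vanishes as $k\to0$, so that ${\cal P}_\theta\to{\cal P}_0$. The bound takes account of the mixing with all Kaluza--Klein modes.

We first trade the two-form for a scalar. Take ${\bf k}\neq0$ along $x=x^1$. The components of $B$ with no index along $x^2$ or $x^3$ decouple from the others, by rotation and reflection symmetry about this axis. On a slice $\Sigma\times{\bf R}_x$ write $dB=\beta\,dy^1\wedge dy^2\wedge dx$, and let the one-form ${\cal E}$ be the momentum conjugate to $B$. The Hamiltonian density is
\[
\frac{\beta^2}{2g_B^2\sqrt h}+\frac{g_B^2}{2}\sqrt h\,|{\cal E}|^2 ,
\]
and the Gauss law is $d{\cal E}=0$. Because $k\ne0$, it is solved globally by ${\cal E}=d\psi/g_B$ with $\psi=g_B{\cal E}_x/ik$. Integration by parts gives $\int{\cal E}\wedge\delta B=-g_B^{-1}\int\psi\,\delta\beta$, so the momentum conjugate to $\psi$ is $\pi_\psi=\beta/g_B$. Thus $\psi$ is a canonical scalar which obeys
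\begin{equation}
\ddot\psi+({\rm tr}\,K)\,\dot\psi-\Delta\psi+k^2\psi=0 ,
\tag{4.4}
\end{equation}
where $\Delta$ is the Laplacian of $h_t$. The flux of $dB$ through $\Sigma$ is $\partial_x\theta$, and hence
\begin{equation}
ik\,\theta_k=g_B\int_\Sigma\pi_\psi\,d^2y .
\tag{4.5}
\end{equation}
At cone points we require finite energy, so that $\Delta$ is the Friedrichs extension. Solutions are understood in the energy space, where the energy identity used below is valid [16].

Next we express the spectrum through one classical solution. Let $u$ solve Eq.~(4.4) with $u=1$ and $\dot u=0$ at $t_0$. The quantity $\int(u\pi_\psi-\sqrt h\,\dot u\,\psi)\,d^2y$ is conserved, and at $t_0$ it equals the integral in Eq.~(4.5). We may therefore evaluate its variance at $t_1$. Put $\omega=(k^2-\Delta)^{1/2}$. In the ground state, $\psi$ and $\pi_\psi/\sqrt h$ have covariances $1/2\omega$ and $\omega/2$, and their symmetrized correlation vanishes. The spectrum in this state is then $g_B^2Q[u]^2/4\pi^2$, where
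\begin{equation}
Q[u]^2=k\int\left(u\,\omega u+\dot u\,\omega^{-1}\dot u\right)\sqrt h\,d^2y\,\Big|_{t_1}.
\tag{4.6}
\end{equation}
The functional $Q$ is a norm on Cauchy data. Since $\omega\ge k$,
\begin{equation}
Q[u]^2\le\int\left(\dot u^2+|\nabla u|^2+k^2u^2\right)\sqrt h\,d^2y\,\Big|_{t_1},
\tag{4.7}
\end{equation}
with equality when the data are constant on $\Sigma$.

We now compare $u$ with the corresponding solution on the cone. Write $u=(v+w)/t$, where
\[
v=t_0\cos k(t-t_0)+k^{-1}\sin k(t-t_0),
\]
and set $q=\dot v-v/t$. We have $|v|\le t$ and $\dot v^2+k^2v^2=1+k^2t_0^2$, so $|q|\le1+\sqrt2$. Moreover $q(t_0)=0$ and $\partial_t(tq)=-k^2tv$. Together these give
\begin{equation}
|q|\le\min\left(3,k^2t^2/3\right).
\tag{4.8}
\end{equation}
The equality case of Eq.~(4.7) shows that, as $t_1\to\infty$,
\begin{equation}
Q[v/t]^2=m\,(q^2+k^2v^2)\longrightarrow A\,(1+k^2t_0^2).
\tag{4.9}
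\end{equation}

The remainder $w$ has vanishing data at $t_0$ and satisfies
\begin{equation}
\ddot w+j\,(\dot w-w/t)-\Delta w+k^2w=-jq .
\tag{4.10}
\end{equation}
Let $\|\cdot\|_t$ be the norm of $L^2(dm)$ at time $t$, and define
\[
E^2=\int\left(\dot w^2+|\nabla w|^2+k^2w^2\right)dm .
\]
Differentiating, and using Eq.~(4.10), we obtain
\begin{align*}
\frac{dE^2}{dt}=\int\Big[&\,j\left(|\nabla w|^2+k^2w^2-\dot w^2\right)\\
&-2K(\nabla w,\nabla w)+2j\dot w\left(\frac wt-q\right)\Big]dm .
\end{align*}
The term containing $K$ is not positive, and so
\begin{equation}
\dot E\le\mu\left(\frac E2+\frac{\|w\|_t}{t}+|q|\sqrt m\right).
\tag{4.11}
\end{equation}
The middle term has to be bounded uniformly in $k$. Put $I_t=\int_{t_0}^t\mu$ and $Y(t)=\sup_{s\le t}e^{-I_s/2}E(s)$. The norms at times $s\le t$ differ at most by a factor $e^{(I_t-I_s)/2}$. Hence
\[
\|w(t)\|_t\le\int_{t_0}^t\|\dot w(s)\|_t\,ds\le t\,e^{I_t/2}\,Y(t),
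\]
and also $m\le Ae^I$. Integration of Eq.~(4.11) now yields
\[
Y(t)\le\int_{t_0}^t\mu\left(Y+\sqrt A\,e^{I/2}|q|\right)ds .
\]
By Gronwall's inequality,
\begin{equation}
E(t)\le\sqrt A\,e^{2I}\int_{t_0}^\infty\mu\,|q|\,ds .
\tag{4.12}
\end{equation}
Finally, Eq.~(4.7) and $\|w\|_t\le E/k$ give
\[
Q[w/t]\le E(t_1)\left(1+\frac{1}{kt_1}\right).
\]
We apply the triangle inequality to $Q$, let $t_1\to\infty$, and insert Eqs.~(4.8), (4.9) and (4.12). This proves Eq.~(4.3).

\subsection{General flat identifications}

The identifications that produce the cone all fix its apex. More general ones include translations, and the extra dimensions then evolve inhomogeneously. Consider any flat three-dimensional spacetime with a closed, strictly convex Cauchy surface, complete on its expanding side. If branes are present, we require the surface to meet them orthogonally. The product with ${\bf R}^3$ is an exact solution of the theory (2.7). Let the principal radii of curvature $R_1,R_2$ of the surface lie between the positive constants $R_-$ and $R_-+D$.

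At distance $s$ along the normals, the principal curvatures are $1/(s+R_1)$ and $1/(s+R_2)$. The area element is multiplied by $(1+s/R_1)(1+s/R_2)$. With $t=s+R_-$ and $t_0=R_-$, the conditions (4.2) hold for $\mu=2D/t^2$.

The limiting value of $m$ is the integral of $1/R_1R_2$ over the initial surface. By the Gauss equation, the intrinsic curvature of a spacelike surface in flat spacetime is $-1/R_1R_2$. The Gauss--Bonnet theorem then shows that $A$ is again given by Eq.~(2.8). Extending the integral in Eq.~(4.3) down to $t=0$, we find
\begin{equation}
\left|\sqrt{{\cal P}_\theta/{\cal P}_0}-\sqrt{1+k^2R_-^2}\right|\le4kD\,e^{4D/R_-}.
\tag{4.13}
\end{equation}

In the absence of branes, convexity is no restriction. Barbot, B\'eguin and Zeghib [17] proved that every flat, maximal globally hyperbolic three-dimensional spacetime whose Cauchy surfaces are closed and of genus at least two is foliated by strictly convex Cauchy surfaces. Up to time reversal it is also future complete. The value (1.1) is thus the same on the entire moduli space of these spacetimes, which was described by Mess [18].

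\subsection{Homogeneous solutions with radiation}

We next let the three-space evolve and include radiation, with any initial density. In six dimensions this is a gas of massless particles, spread uniformly over $\Sigma$ and moving along ${\bf R}^3$. It adds to the system (2.9) a fluid whose density falls as $a_E^{-4}$ and which is not coupled to $\varphi$. We shall show that {\it every spatially flat Friedmann solution of this system with constant $\theta$ has the long-wavelength spectrum (1.1).}

The Hubble rate $H$ never vanishes, because the potential is positive. We may therefore take $H>0$. Let a prime denote $d/dN$, where $N=\ln a_E$. Put $X=\varphi'$, and let $\Omega_r\ge0$ and $\Omega_V>0$ be the fractions of the energy in radiation and in the potential. The field equations are
\begin{align}
&\Omega_V=1-\frac{X^2}{6}-\Omega_r,\qquad \epsilon\equiv-\frac{H'}{H}=\frac{X^2}{2}+2\Omega_r,\nonumber\\
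&X'=(\epsilon-3)X+6\Omega_V,\qquad \Omega_r'=2(\epsilon-2)\Omega_r .
\tag{4.14}
\end{align}
The phase space is bounded, so solutions exist for all $N$. This is the marginal case of a well-known system [19], in which $\Omega_r$ decays very slowly. Convergence alone would not verify Eq.~(4.2), so we also need an integrability estimate.

Set $\xi=X-2$. The equation for $X$ becomes
\begin{equation}
\xi'=-\xi-2\Omega_r+(\epsilon-2)\xi ,
\tag{4.15}
\end{equation}
where $\epsilon-2=2\xi+\xi^2/2+2\Omega_r$. Following the method of monotone functions [19], we use $\Omega_V'=2(\epsilon-X)\Omega_V$ to compute
\begin{equation}
\left[\ln\frac{(3-X)^2}{\Omega_V}\right]'=-\frac{3\xi^2}{3-X}.
\tag{4.16}
\end{equation}
Since $|X|<\sqrt6<3$ and $\Omega_V\le1$, the bracket is bounded below. It follows that $\xi$ is square integrable on $N\ge0$, and that $\Omega_V$ stays away from zero there. The derivatives $\xi'$ and $\xi''$ are bounded, so $\xi\to0$ and $\xi'\to0$. Then Eq.~(4.15) gives $\Omega_r\to0$, and hence $\Omega_V\to1/3$.

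Multiplying Eq.~(4.15) by $\Omega_r$, we get
\[
2\Omega_r^2=-(\xi\Omega_r)'+(3\epsilon-7)\,\xi\Omega_r .
\]
Integration and the Cauchy--Schwarz inequality show that $\Omega_r$ is square integrable. So is $\epsilon-2$, and therefore $\Omega_r'$ is absolutely integrable. The combination $\sigma=\xi+2\Omega_r$ obeys
\[
\sigma'=-\sigma+(\epsilon-2)(\xi+4\Omega_r).
\]
The source is absolutely integrable, and hence so is $\sigma$. By Eq.~(4.15) the same holds for $\xi'$. Thus $X$ and $\Omega_r$ have finite total variation on $N\ge0$.

The metric (4.1) is now given by $h_t=r^2\gamma$, where $r=Le^{\varphi}/a_E$ and $t$ is conformal time. Because $\epsilon\to2$, $t$ tends to infinity with $N$. From the definitions,
\begin{equation}
\dot r=\frac{X-1}{\sqrt{3\Omega_V}} .
\tag{4.17}
\end{equation}
Consequently $\dot r\to1$, $r/t\to1$ and $\int^\infty|\ddot r|\,dt<\infty$. We have $j=2(t\dot r-r)/tr$ and $\partial_t(t\dot r-r)=t\ddot r$. Exchanging the order of integration,
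\[
\int_{t_0}^\infty\frac{|t\dot r-r|}{t^2}\,dt\le
\frac{|t\dot r-r|_{t_0}}{t_0}+\int_{t_0}^\infty|\ddot r|\,dt<\infty .
\]
So $j$ is integrable, and $m=Ar^2/t^2$ tends to the value (2.8). The condition $K\ge0$ is not needed here, because $w$ is constant on $\Sigma$. After a shift of the origin of $t$, the time $t_0$ can be any instant of the solution. The bound (4.3) applies, and the statement is proved.

\section{Cosmological predictions}

\subsection{The horizon puzzle}

On the contracting branch the conformal time extends to the infinite past, so there is no particle horizon. Each mode starts inside the Hubble radius and leaves it when $kt\simeq1$. Neither closed timelike curves nor shortcuts through the bulk are involved. On the expanding branch there is a particle horizon, and the correlations beyond it are a property of the state selected in Sec.~III.

The results of Sec.~IV say that the contracting solutions considered there all begin on the cone. They do not say that contraction is a smoothing process. Deviations from the cone can grow towards the apex, and this limits the flat spectrum at large $k$. The flatness and isotropy of the three-space are assumed throughout.

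\subsection{A red tilt}

Observations give $n_s=0.9649\pm0.0042$ [20], so the symmetry must be slightly broken. This can be done in an exact solution. We add a dilaton with Lagrangian
\[
-M^4\left[\tfrac12(\partial\Phi)^2+U\right],\qquad U=U_0e^{-\lambda\Phi},
\]
where $U_0>0$ and $\lambda>1$. We also replace $g_B$ by $g_Be^{c\Phi}$ with $c\ge0$. Consider
\begin{align}
ds^2&=-d\tau^2+(\tau/\tau_0)^{2\alpha}d{\bf x}^2+b_0^2\tau^2\gamma,\nonumber\\
\Phi&=(2/\lambda)\ln(\tau/\tau_0).
\tag{5.1}
\end{align}
The branes and their deficits are unchanged. Away from them the Einstein equations are $R_{ab}=\partial_a\Phi\,\partial_b\Phi+\frac12Ug_{ab}$. Their components along ${\bf R}^3$, $\Sigma$ and $\tau$ are
\begin{align*}
\alpha(3\alpha+1)&=U_0\tau_0^2/2,\\
3\alpha+1-b_0^{-2}&=U_0\tau_0^2/2,\\
3\alpha(1-\alpha)&=4/\lambda^2-U_0\tau_0^2/2 .
\end{align*}
The first equation fixes $\tau_0$, and the other two give
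\begin{equation}
\alpha=\lambda^{-2},\qquad b_0^{-2}=(1+3\alpha)(1-\alpha).
\tag{5.2}
\end{equation}
The dilaton equation, $2(3\alpha+1)/\lambda=\lambda U_0\tau_0^2$, is then satisfied as well.

The conformal time is $\eta=\eta_0(\tau/\tau_0)^{1-\alpha}$ with $\eta_0=\tau_0/(1-\alpha)$, and the ratio of the scale factors is $b/a=b_0(1-\alpha)\eta$. The metric is therefore still conformal to a cone, and
\[
z^{-2}=g_B^2A\,\frac{\lambda^2-1}{\lambda^2+3}\,\eta^2\left(\frac{\eta}{\eta_0}\right)^{4c\lambda/(\lambda^2-1)} .
\]
From Eq.~(2.3) we obtain the frozen spectrum
\begin{equation}
{\cal P}_\theta={\cal P}_0\,\frac{\lambda^2-1}{\lambda^2+3}
\left[\frac{\Gamma(\nu)}{\Gamma(3/2)}\right]^2\left(\frac{k\eta_0}{2}\right)^{n_s-1},
\tag{5.3}
\end{equation}
where $\nu=(4-n_s)/2$ and
\begin{equation}
n_s=1-\frac{4c\lambda}{\lambda^2-1}.
\tag{5.4}
\end{equation}
For $c=0$ the spectrum is flat whatever the slope of the potential. The tilt thus measures the breaking of the Weyl invariance of the two-form, and is not a difference between two unrelated exponents.

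The Einstein-frame scale factor is $a_E\propto\eta^{(1+\alpha)/(1-\alpha)}$, so that $\epsilon=2/(1+\alpha)>1$ and there is no inflation. The tensor index is
\begin{equation}
n_T=\frac{2(\lambda^2-3)}{\lambda^2-1},
\tag{5.5}
\end{equation}
which is blue for $\lambda^2>3$. The radion and the dilaton follow a straight line in a flat field space, so their adiabatic and entropy modes decouple [21]. The first has the same $\nu$ as the gravitons. The second has a nonnegative squared mass, because the potential is a sum of positive exponentials, and so it is at least as blue. As an example, $\lambda=3$ and $c=0.023$ give $n_s\simeq0.965$ and $n_T=3/2$. The value of the tilt is fitted, not predicted.

\subsection{Origin of density perturbations}

The Misner phase has to end, at some time $t_0$, with the stabilization of $\Sigma$. On the contracting branch a bounce is needed too. We assume that during this transition the axion is described by Eq.~(2.2), with $z$ bounded above and away from zero over a finite interval of conformal time. No further details then matter.

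To see this, let $\theta_0$ and $p_0$ be the initial values of $\theta_k$ and $z^2\partial_\eta\theta_k$. The mode equation is equivalent to
\[
\theta_k=\theta_0+p_0\int^\eta\frac{d\eta_1}{z^2}
-k^2\int^\eta\frac{d\eta_1}{z^2}\int^{\eta_1}z^2\theta_k\,d\eta_2 .
\]
Let $D_1=\int z^{-2}d\eta$ and $D_2=\int z^{-2}(\int^\eta z^2)\,d\eta$, taken over the transition. For $k^2D_2<1$ we get
\begin{equation}
\sup|\theta_k-\theta_0|\le\frac{D_1|p_0|+k^2D_2|\theta_0|}{1-k^2D_2}.
\tag{5.6}
\end{equation}
On the cone Eq.~(3.2) gives $|p_0|\le k^2|\theta_0|/(g_B^2At_0)$, so the relative change is of order $k^2$. It is of the same order for the solution (5.1).

Suppose now that the axion later acquires a mass, oscillates in the quadratic part of its potential from a mean displacement $\theta_*$, and dominates the energy before it decays. This is the curvaton mechanism [22]. The energy density is proportional to $\theta^2$ and scales as $a_E^{-3}$, so the curvature perturbation is
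\begin{equation}
\zeta=\frac23\ln\left(1+\frac{\delta\theta}{\theta_*}\right).
\tag{5.7}
\end{equation}
At linear order ${\cal P}_\zeta=4{\cal P}_\theta/9\theta_*^2$. Without the dilaton this is
\begin{equation}
{\cal P}_\zeta=\frac{g_B^2}{9\pi^2\theta_*^2}\left(\sum_i\frac{T_i}{M^4}-2\pi\chi\right).
\tag{5.8}
\end{equation}
The measured value ${\cal P}_\zeta\simeq2.1\times10^{-9}$ [20] requires $g_B^2A\simeq1.9\times10^{-7}\theta_*^2$. For one brane on a torus, with $g_B=1$ and $\theta_*=0.3$, this means $T^{1/4}\simeq10^{-2}M$. In this example the density contrast is small because the brane tension lies below the fundamental scale.

\subsection{CMB anisotropies}

If all matter descends from the decay of the axion, the perturbations (5.7) are adiabatic and are constant outside the horizon. These are the usual initial conditions for acoustic oscillations. The peaks then have the same positions and heights as in inflation with the same scalar spectrum. The suppression of the secondary peaks suggested in Ref.~[2] does not occur, in agreement with the data now available [20].

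For Gaussian $\delta\theta$, the expansion of Eq.~(5.7) gives the familiar curvaton value $f_{\rm NL}=-5/4$. The tensor spectrum is blue, with $n_T=2$ on the cone, and by Eq.~(3.5) it is negligible for wavelengths much larger than $t_0$. A detection of nearly scale-invariant primordial gravitational waves would exclude the mechanism in this form.

\section{Conclusions}

The five-dimensional Misner brane does not generate scale-invariant vacuum fluctuations of massless fields, but its six-dimensional counterpart does. Six is the only dimension in which a Misner cone has a frozen flat axion spectrum together with blue gravitons. In that dimension the Einstein-frame universe follows the radiation-dominated expansion law exactly, and the axion amplitude (1.1) is determined by the gauge coupling, the brane tensions and the topology. The bound (4.3) shows that this amplitude is shared by all flat identifications with a strictly convex Cauchy surface, and by all homogeneous solutions with radiation. A dilaton tilts the spectrum to the red without introducing inflation.

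These results concern linear quantum fluctuations on exact classical backgrounds, and they do not amount to a complete cosmology. The expanding branch needs a choice of initial state. The contracting branch needs a bounce and, unlike ekpyrosis, does not suppress anisotropy. In both cases the stabilization of the extra dimensions and the mass and decay of the axion have been assumed. By Eq.~(5.6), any regular completion of the kind described in Sec.~V\,C will preserve the spectrum found here.

\end{document}
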